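# The stable Cannon conjecture by Novikov's torus trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferry, Lück and Weinberger proved that if $G$ is a hyperbolic Poincaré duality group of dimension 3 and $N$ is a closed manifold of dimension at least 2, then $BG\times N$ is simple homotopy equivalent to a closed manifold. We give a short proof of their main theorems. The cover of $BG$ belonging to an infinite cyclic subgroup has a torus at infinity, and Novikov's argument for the invariance of Pontryagin classes applies to that end. We use neither homology manifolds nor analysis on $\partial G$. We also remove two hypotheses from their description of the $G$-cover.

## 1. The theorem and earlier proofs

Let CAT be DIFF, PL or TOP. A *normal map* is a degree one map from a closed manifold $M$, covered by a stable bundle map from the normal bundle $\nu_M$ to a bundle over the target, called the *target bundle*. Adding inverse bundles gives the tangential convention of [FLW]. We write $\sigma$ for the simple surgery obstruction.

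**Theorem.** *Let $G$ be a hyperbolic 3-dimensional Poincaré duality group with orientation character $w$.*

**(A)** *There are a finite 3-dimensional model $X$ of $BG$, a closed smooth 3-manifold $M$, and a normal map $f\colon M\to X$ with $\sigma(f)=0$ in $L_3^s(\mathbb ZG,w)$. It induces isomorphisms on homology with coefficients in $\mathbb ZG$ and in $\mathbb Z$. Call its target vector bundle $\xi$.*

**(B)** *For every closed CAT manifold $N$ of dimension $n\ge2$, there are a closed CAT manifold $W$ and a normal map $F\colon W\to X\times N$, with target bundle $\xi\times\nu_N$, which is a simple homotopy equivalence.*

**(C)** *If $n\ge3$, then $W$ can be chosen so that its $G$-cover $\widehat W$ is CAT isomorphic to $\mathbb R^3\times N$. Thus $\widehat W$ is the interior of a compact manifold which, together with its boundary, is isomorphic to $(D^3\times N,S^2\times N)$.*

If $N$ is aspherical and $\pi_1N$ is a Farrell–Jones group, then $W$ is unique up to homeomorphism. As in [FLW], this is the Borel conjecture for $G\times\pi_1N$ [BL12, Proposition 0.3].

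### Earlier proofs

Parts (A) and (B) are due to Ferry, Lück and Weinberger [FLW]. They prove (C) up to homeomorphism, for $N$ aspherical with $\pi_1N$ a Farrell–Jones group.

The Farrell–Jones theorem for $G$ leaves one integer obstruction, and the difficulty is to show that it vanishes. Following [BLW], they realize $BG\times T^3$ by an ENR homology manifold using [BFMW], and compactify a cover of it by a Z-set. They then apply Quinn's resolution theorem and Edwards's disjoint disk theorem. To return to dimension 3, they develop a total surgery obstruction and prove a product formula for it. For (C) they also use the Ferry–Seebeck collaring theorem and relative Borel rigidity.

A September 2026 preprint of OpenAI [O] presents a proof of Cannon's conjecture itself. That much stronger result implies the Theorem without surgery. Its proof is a long analytic argument bounding combinatorial moduli on $\partial G$, followed by the uniformization theorems of Bonk–Kleiner, Bourdon–Kleiner and Sullivan–Tukia. We do not use it. These are the only two routes to the Theorem that I know of.

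### What is new

We keep the two inputs about hyperbolic groups used in [FLW]: the Bestvina–Mess compactification and the Farrell–Jones theorem. All the other machinery listed above is replaced by classical surgery, Siebenmann's end theorem, and the homotopy invariance of higher signatures for $\mathbb Z^2$. The integer obstruction is handled by two short arguments, Propositions 5 and 6, which involve only smooth manifolds of dimension at most 7. The same tools give (C) in every category and for every $N$ of dimension at least 3.

The idea of reading the integer off at infinity comes from [BLW] and [FLW]. Detecting a Pontryagin class on an end of the form (torus) $\times N\times\mathbb R$ is Novikov's method [N]. The new observations are that a cyclic subgroup of $G$ supplies such an end, and that a rank count then finishes the proof.

## 2. Quoted results

The group $G$ is torsion-free, has a finite classifying space, and has cohomological dimension 3. Hence $BG$ has a finite 3-dimensional model $X$ [Br, VIII.7.1], which is a Poincaré complex [JW]. Put $L=L_3^s(\mathbb ZG,w)$.

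**(H1) The boundary.** The group $G$ acts freely and cocompactly on a contractible Rips complex $P$. The space $\overline P=P\cup\partial G$ is a compact absolute retract. There is a homotopy $h_t\colon\overline P\to\overline P$ with $h_0=\mathrm{id}$ and $h_t(\overline P)\subset P$ for $t>0$ [BM, Theorem 1.2]. The boundary $\partial G$ is a 2-sphere [Be, Theorem 2.8 and Remark 2.9]. Each $c\ne1$ has two fixed points $c^\pm\in\partial G$, and $c^{\pm k}\to c^\pm$ uniformly on compact subsets of $\overline P\setminus\{c^\mp\}$ as $k\to\infty$ [T].

**(H2) Farrell–Jones.** We have $\mathrm{Wh}(G)=0$, and the assembly map $H_3(X;\mathbf L^w)\to L$ is bijective ([BLR], [BL12]; see [BL10] for the twist). Here $\mathbf L$ is the 4-periodic quadratic $L$-spectrum of $\mathbb Z$. Its homotopy groups in degrees $0,1,2,3$ are $\mathbb Z,0,\mathbb Z/2,0$.

The remaining results have nothing to do with hyperbolic groups. For their TOP versions and for TOP transversality, see [KS] and [FQ].

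**(S1) Surgery.** A normal map with $\sigma=0$ is normally bordant to a simple homotopy equivalence in dimensions at least 5 [W]. In dimension 3 it is normally bordant to a homology equivalence with coefficients in the group ring of the fundamental group of the target ([FQ, Theorem 11.3A], [KT, §1]).

**(S2) Varying the normal map.** If a normal map to $X$ exists, the obstructions of all normal maps to $X$ form a coset of the image of the assembly map $H_3(X;\mathbf L\langle1\rangle^w)\to L$. Here $\mathbf L\langle1\rangle$ is the cover of $\mathbf L$ with homotopy in degrees $\ge1$. This is due to Quinn and Ranicki; see [R92, §17 and Appendix A], and [KT, §§2–3] for low dimensions. Smooth and topological normal invariants agree here, since $[X,\mathrm{G/O}]=H^2(X;\mathbb Z/2)=[X,\mathrm{G/TOP}]$.

**(S3) Products** [R80, II, Proposition 8.1]. For normal maps $f\colon M\to X$ and $g\colon N'\to N$,
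$$\sigma(f\times g)=\sigma(f)\otimes\sigma^*(N)+\sigma^*(X)\otimes\sigma(g)+\sigma(f)\otimes\sigma(g).$$
Here $\sigma^*$ is the symmetric signature, and the products are bilinear. If $N$ is a simply connected oriented 4-manifold, then
$$\sigma^*(N)=\operatorname{sign}N\in L^4(\mathbb Z)=\mathbb Z,\qquad \sigma(g)=\tfrac18(\operatorname{sign}N'-\operatorname{sign}N)\in L_4(\mathbb Z)=\mathbb Z.$$
The product with $1\in L^4(\mathbb Z)$ is the periodicity isomorphism $L\cong L_7^s(\mathbb ZG,w)$.

**(S4) Siebenmann's end theorem** [S]. Let $U$ be a connected one-ended open CAT manifold of dimension at least 6. Assume:

- the fundamental group at infinity is stable, with value $\pi_\infty$;
- every neighbourhood $A$ of the end contains another whose inclusion into $A$ factors, up to homotopy, through a finite complex. (Equivalently, the end has arbitrarily small finitely dominated neighbourhoods.)

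Then there is an element of $\widetilde K_0(\mathbb Z\pi_\infty)$ which vanishes exactly when $U$ is the interior of a compact CAT manifold. By the sum theorem of [S], its image in $\widetilde K_0(\mathbb Z\pi_1U)$ is Wall's finiteness obstruction of $U$.

**(S5) Higher signatures for $\mathbb Z^2$** ([Ro], [Lu]). For a closed oriented smooth 6-manifold $V$ and $x,y\in H^1(V;\mathbb Z)$, the number $\langle x\cup y\cup p_1(V),[V]\rangle$ is an oriented homotopy invariant.

**(S6) The $\pi$–$\pi$ theorem** ([W, Theorem 3.3 and §10], with the $s$-cobordism theorem). Let $Q$ be a compact connected CAT manifold of dimension at least 6, with connected boundary and with $\pi_1\partial Q\to\pi_1Q$ bijective. Let $(Q',\partial Q')\to(Q,\partial Q)$ be a simple homotopy equivalence of CAT manifold pairs with trivial normal invariant in $[Q,\mathrm{G/CAT}]$. Then $Q'$ is CAT isomorphic to $Q$.

## 3. Two lemmas on ends

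**Lemma 1.** *The universal cover $\widetilde X$ is properly homotopy equivalent to $\mathbb R^3$. For some infinite cyclic subgroup $C\le G$, the cover $\widetilde X/C$ is properly homotopy equivalent to $S^1\times\mathbb R^2$.*

*Proof.* A homotopy equivalence of finite complexes lifts to proper homotopy equivalences of corresponding covers. So we may replace $\widetilde X$ by $P$.

Call a compact metric pair $(Y,Z)$ a *Z-pair* if there is a homotopy $h_t\colon Y\to Y$ with $h_0=\mathrm{id}$ and $h_t(Y)\cap Z=\emptyset$ for $t>0$. We first show:

$(\ast)$ *Homotopy equivalent Z-pairs have properly homotopy equivalent complements.*

Call a map of compact metric pairs $u\colon(A,B)\to(Y,Z)$ *strict* if $u^{-1}(Z)=B$. A strict map restricts to a proper map of the complements. Take the metrics bounded by 1. Any $u$ is homotopic rel $B$ to the strict map $a\mapsto h_{d(a,B)}(u(a))$. The same formula, with the distance to $B\times I\cup A\times\partial I$, turns a homotopy of pairs between strict maps into a strict homotopy. This proves $(\ast)$.

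Since $\overline P$ is contractible, a homeomorphism $S^2\to\partial G$ extends to a homotopy equivalence $D^3\to\overline P$. It is an equivalence of pairs, because ANR pairs have the homotopy extension property. So (H1) and $(\ast)$ give the first assertion.

Now let $c$ be the square of a nontrivial element, so that $c$ preserves the orientation of $\partial G$. Put $C=\langle c\rangle$. By (H1), $C$ acts properly discontinuously, and hence freely, on $\overline P\setminus\{c^\pm\}$. The action is also cocompact. Indeed, choose disjoint open neighbourhoods $O_\pm$ of $c^\pm$ with $cO_-\cap O_+=\emptyset$. Every orbit passes from $O_-$ to $O_+$, so it meets the compact set $\overline P\setminus(O_-\cup O_+)$. Put
$$Y=(\overline P\setminus\{c^\pm\})/C,\qquad Z=(\partial G\setminus\{c^\pm\})/C.$$
The space $Y$ is compact and locally homeomorphic to $\overline P$, so it is a metrizable ANR. The subspace $Z$ is a closed orientable surface with an infinite cyclic cover by an annulus, so it is a torus.

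Moreover, $(Y,Z)$ is a Z-pair. In a chart of $Y$ coming from $\overline P$, take a sufficiently small compactly supported function $\rho\ge0$. The homotopy $y\mapsto h_{t\rho(y)}(y)$ extends by the identity to $Y$. For $t>0$ it pushes $\{\rho>0\}$ off $Z$ and fixes all other points. Compose finitely many such homotopies whose sets $\{\rho>0\}$ cover $Z$.

In particular $Y\simeq Y\setminus Z=P/C\simeq S^1$. The map $\pi_1Z\to\pi_1Y=C$ is onto, since the annulus is connected. Identify $Z$ with $S^1\times S^1$ so that this map is the first projection. The inclusion of $Z$ then extends to a homotopy equivalence $S^1\times D^2\to Y$, which is again an equivalence of pairs. Apply $(\ast)$. ∎

For a compact manifold $Q$, put $Q^+=Q\cup\partial Q\times[0,\infty)$, and let $r\colon Q^+\to Q$ collapse the collar.

**Lemma 2.** *Let $Q$ be a compact connected manifold with nonempty connected boundary, such that $\widetilde K_0(\mathbb Z\pi_1\partial Q)\to\widetilde K_0(\mathbb Z\pi_1Q)$ is injective. Let $\varphi\colon U\to Q^+$ be a proper homotopy equivalence from an open CAT manifold of dimension at least 6. Then $U=U_0^+$ for a compact submanifold $U_0$ whose interior contains $\varphi^{-1}(Q)$, and*
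$$r\varphi\colon(U_0,\partial U_0)\to(Q,\partial Q)$$
*is a homotopy equivalence of pairs.*

*Proof.* The conditions on the end in (S4) are proper homotopy invariant. So $U$ satisfies them, with $\pi_\infty=\pi_1\partial Q$. Since $U\simeq Q$ has finite homotopy type, the injectivity hypothesis shows that the obstruction vanishes. Thus $U=U_0^+$. Enlarge $U_0$ along the collar until its interior contains $\varphi^{-1}(Q)$.

The map $r\varphi\colon U_0\to Q$ is a homotopy equivalence. A proper homotopy inverse of $\varphi$, and the accompanying proper homotopies, carry sufficiently distant parts of the collars into the collars. Hence $\partial U_0\to\partial Q$ is also a homotopy equivalence. ∎

## 4. Proof of (A) and (B)

The next two lemmas are routine. Lemma 3 is proved essentially as in [FLW, §3]; see also [La].

**Lemma 3.** *There is a smooth normal map $f\colon M\to X$.*

*Proof.* Represent the fundamental class in $H_3(X;\mathbb Z^w)$ by a singular cycle, and glue its tetrahedra along cancelling pairs of faces. Away from the vertices the result is a manifold whose orientation system is the pullback of $\mathbb Z^w$. That pullback is trivial near each vertex, so the vertex links are orientable surfaces. Replace the cones on these links by handlebodies. This gives a closed 3-manifold $M$, which we smooth and make connected, and a degree one map $f\colon M\to X$ with $w_1(M)=f^*w$.

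Wu's formula gives $w_2(\nu_M)=w_2(M)+w_1(M)^2=0$. Stable vector bundles over a 3-complex are determined by $w_1$ and $w_2$. So $\nu_M$ is stably the pullback of the line bundle over $X$ with $w_1=w$. ∎

**Lemma 4.** *The abelian group $L$ has rank at most one. If some normal map to $X$ has an obstruction of finite order, then some smooth normal map to $X$ has obstruction zero.*

*Proof.* Since $X$ is 3-dimensional, (H2) and the Atiyah–Hirzebruch spectral sequence give an exact sequence
$$H_1(X;\mathbb Z/2)=H_3(X;\mathbf L\langle1\rangle^w)\longrightarrow L\longrightarrow H_3(X;\mathbb Z^w)=\mathbb Z.$$
The left group is finite, so $L$ has rank at most one. Every element of finite order in $L$ comes from the left group, so the second claim follows from (S2). ∎

Fix $f$ as in Lemma 3, with target bundle $\lambda$. The next two propositions are the core of the proof.

**Proposition 5.** *Let $g\colon N'\to N$ be a smooth normal map of closed oriented simply connected 4-manifolds. If $\sigma(f\times g)=0$, then $\operatorname{sign}N'=\operatorname{sign}N$.*

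*Proof.* We use rational Pontryagin classes. Let $\eta$ be the target bundle of $g$, and put $p=-p_1(\eta)\in H^4(N;\mathbb Q)$. Then $p_1(N')=g^*p$, so the signature theorem gives
$$\langle p,[N]\rangle=3\operatorname{sign}N'.$$

By (S1), there are a closed smooth 7-manifold $E$ and a homotopy equivalence $E\to X\times N$ under which $\lambda\times\eta$ pulls back to $\nu_E$. Let $q\colon E\to N$ be its second component. Since $H^4(X;\mathbb Q)=0$, we have $p_1(E)=q^*p$.

Let $U\to E$ be the cover belonging to the subgroup $C$ of Lemma 1. That lemma gives a proper homotopy equivalence
$$U\longrightarrow(\widetilde X/C)\times N\longrightarrow S^1\times\mathbb R^2\times N,$$
whose $N$-component is the composite of $U\to E$ with $q$. By Bass–Heller–Swan [BHS], $\widetilde K_0(\mathbb Z[\mathbb Z^2])=0$. So Lemma 2 applies with $Q=S^1\times D^2\times N$. It gives a closed two-sided smooth hypersurface $V=\partial U_0\subset U$ and a homotopy equivalence
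$$k\colon V\to T^2\times N$$
compatible with the maps to $N$. The stable tangent bundle of $V$ is pulled back from $E$, so $p_1(V)=k^*(1\times p)$.

Orient $V$ so that $k$ has degree one. Let $t\in H^2(T^2;\mathbb Z)$ be the orientation class, which is a product of two classes of degree one. Then
$$3\operatorname{sign}N'=\langle k^*(t\times1)\cup p_1(V),[V]\rangle=\langle(t\times1)\cup p_1(T^2\times N),[T^2\times N]\rangle=3\operatorname{sign}N,$$
where the middle equality is (S5). ∎

**Proposition 6.** *The obstruction $\sigma(f)$ has finite order.*

*Proof.* Identify $L_7^s(\mathbb ZG,w)$ with $L$ by periodicity. The last two terms in (S3) are linear in $\sigma(g)$. So there is an element $\kappa\in L$, depending only on $f$, such that
$$\sigma(f\times g)=\operatorname{sign}N\cdot\sigma(f)+\frac{\operatorname{sign}N'-\operatorname{sign}N}{8}\cdot\kappa$$
for every $g$ as in Proposition 5. Since $L$ has rank at most one, there are integers $(a,b)\ne(0,0)$ with
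$$a\,\sigma(f)+2b\,\kappa=0.$$

Let $N$ be a connected sum of suitably oriented copies of $\mathbb{CP}^2$, with signature $a$. Let $K$ be a connected sum of suitably oriented K3 surfaces, with signature $16b$. An empty sum means $S^4$. Since $K$ is spin and simply connected, its stable normal bundle is trivial off a point. Hence the collapse $g\colon N\#K\to N$ is covered by a bundle map, and is a normal map.

For this $g$ we have $\sigma(f\times g)=a\,\sigma(f)+2b\,\kappa=0$. Proposition 5 gives $a+16b=a$, so $b=0$. Therefore $a\ne0$ and $a\,\sigma(f)=0$. ∎

**Proof of (A).** By Proposition 6 and Lemma 4, some smooth normal map to $X$ has obstruction zero. By (S1), we may take it to be a $\mathbb ZG$-homology equivalence. From now on $f\colon M\to X$ denotes this map and $\xi$ its target bundle. It induces a chain homotopy equivalence of free $\mathbb ZG$-complexes, so it is also an integral homology equivalence. ∎

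**Proof of (B).** We may assume that $N$ is connected; put $\pi=\pi_1N$. The chain equivalence just obtained is simple, because $\mathrm{Wh}(G)=0$. Tensoring it with the chains of $\widetilde N$ shows that $f\times\mathrm{id}_N$ is a simple $\mathbb Z[G\times\pi]$-homology equivalence. Hence $\sigma(f\times\mathrm{id}_N)=0$. Since $n+3\ge5$, (S1) gives a CAT normal bordism from $f\times\mathrm{id}_N$ to a simple homotopy equivalence $F\colon W\to X\times N$. ∎

## 5. Proof of (C)

Let $n\ge3$, and let $W$ be the manifold just constructed. Choose a proper homotopy equivalence $e\colon\widetilde X\to\mathbb R^3$ by Lemma 1. Lifting $F$ and composing with $e\times\mathrm{id}_N$ gives a proper homotopy equivalence $\varphi\colon\widehat W\to\mathbb R^3\times N$.

Put $Q=D^3\times N$, so that $\pi_1\partial Q=\pi_1Q=\pi$. By Lemma 2, $\widehat W=U_0^+$, and $r\varphi\colon(U_0,\partial U_0)\to(Q,\partial Q)$ is a homotopy equivalence of pairs. We arrange the two hypotheses of (S6).

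*Simplicity.* Attach to $\partial U_0$ an $h$-cobordism whose torsion is that of $r\varphi\colon U_0\to Q$, and call the result $U_1$. The interiors of $U_0$ and $U_1$ are isomorphic, because an $h$-cobordism of dimension at least 6 becomes a half-open collar when one end is removed. For the facts on torsion used here, see [M, §§10–11] and [RS, Chapter 7].

Retract the $h$-cobordism onto $\partial U_0$ and then apply $r\varphi$. This gives a homotopy equivalence of pairs
$$\psi\colon(U_1,\partial U_1)\to(Q,\partial Q),$$
and $\psi\colon U_1\to Q$ has torsion zero. By Poincaré–Lefschetz duality, the map on relative chains also has torsion zero. By additivity, and since $\pi_1\partial Q=\pi_1Q$, so does the boundary map. Thus $\psi$ is a simple homotopy equivalence of pairs. It agrees with $\varphi$ over a neighbourhood of $0\times N$.

*The normal invariant.* Under $[Q,\mathrm{G/CAT}]=[N,\mathrm{G/CAT}]$, the normal invariant of $\psi$ is represented by the transverse preimage $\varphi^{-1}(0\times N)\to N$.

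Lift the normal bordism from the proof of (B) to $G$-covers, and compose with $e\times\mathrm{id}_N$. The lift of $\xi$ is trivial, because $\widetilde X$ is contractible. So we obtain a proper normal bordism over $\mathbb R^3\times N$ from $\varphi$ to
$$u\times\mathrm{id}_N\colon\widehat M\times N\to\mathbb R^3\times N.$$
Here $u=e\circ\widehat f$ is proper, and it has degree one for a suitable orientation of $\mathbb R^3$.

Take transverse preimages of $0\times N$. We obtain a compact normal bordism over $N$ from $\varphi^{-1}(0\times N)$ to $u^{-1}(0)\times N$. The set $u^{-1}(0)$ consists of finitely many framed points with signed count one, so it is framed bordant to a single point. Hence $\varphi^{-1}(0\times N)\to N$ is normally bordant to $\mathrm{id}_N$, and the normal invariant of $\psi$ is trivial.

By (S6), $U_1\cong D^3\times N$. Therefore $\widehat W\cong\operatorname{int}U_1\cong\mathbb R^3\times N$. ∎
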